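\documentclass[a4paper,english]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\W}{\ensuremath{\mathrm{W[1]}}}
\newcommand{\homs}{\ensuremath{\mathsf{Hom}}}
\newcommand{\embs}{\ensuremath{\mathsf{Emb}}}
\newcommand{\lihoms}{\ensuremath{\mathsf{Li}\text{-}\mathsf{Hom}}}

\title{Finding Restricted Homomorphisms from Hereditary Pattern Classes via Rigid Lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of deciding whether a small pattern graph from a class $C$ has an embedding, or a locally injective homomorphism, into a large host graph. The counting versions of both problems are fully classified. For the existence of embeddings, Grohe conjectured that unbounded treewidth of $C$ implies $\W$-hardness.

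We prove this for all recursively enumerable hereditary classes except the \emph{layered-wheel-like} ones, which exclude a clique and also exclude a wall and a biclique as induced minors. The excepted classes are very sparse. In particular, the problem is $\W$-hard for every recursively enumerable hereditary class that has $k$-vertex members of treewidth $k^{\Omega(1)}$. We also obtain complete dichotomies for hereditary classes that exclude a minor, have bounded degree, are defined by finitely many forbidden induced subgraphs, or have boundedly many pairwise non-adjacent cycles.

The results hold for every kind of graphically restricted homomorphism between embeddings and locally injective homomorphisms. The main ingredients are the structure theorem of Chudnovsky, Hajebi and Spirkl for biclique induced minors, and a comparison of weighted walk counts which prevents a pattern from folding into the host. Finally, we extend the classification to directed and coloured patterns.
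\end{abstract}

\section{Introduction}
How does the structure of a small pattern graph $H$ determine the cost of locating it in a large host graph $G$? To make this precise one fixes a class $C$ of patterns, takes $|V(H)|$ as the parameter, and asks for which classes the problem is fixed-parameter tractable (FPT). For counting, the answers are known. Dalmau and Jonsson~\cite{DJ} classified homomorphisms, and Curticapean and Marx~\cite{CM} classified subgraph embeddings. Curticapean, Dell and Marx~\cite{CDM} then derived the second result from the first by means of linear combinations. Using M\"obius inversion over matroid lattices, Roth~\cite{Roth} extended their method to \emph{graphically restricted homomorphisms}, in which prescribed pairs of pattern vertices must have distinct images. These include embeddings and locally injective homomorphisms.

As Roth points out, the question of existence is much less well understood. Inversion formulas do not help, because an oracle that only tests whether a number is zero cannot subtract. Grohe~\cite{Grohe} classified the existence of unrestricted homomorphisms. For embeddings, bounded treewidth gives an FPT algorithm~\cite{PV,AYZ}, and Grohe conjectured that all other classes are $\W$-hard. His theorem yields hardness if the homomorphic cores of the patterns have unbounded treewidth, but it says nothing about bipartite patterns. The class of bicliques resisted until the work of Lin~\cite{Lin}. Chen, Grohe and Lin~\cite{CGL} then gave a sufficient condition for hardness and verified it for grids and walls. These are very regular families, and the proofs use their regularity.

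We consider \emph{hereditary} classes, that is, classes closed under deleting vertices. This is the setting in which Jansen and Marx~\cite{JM} determined the cases solvable in randomized polynomial time. It presents two difficulties. First, large treewidth does not force an induced clique, biclique, subdivided wall or line graph of a subdivided wall. There are further obstructions, such as \emph{constellations}~\cite{CHS} and \emph{layered wheels}~\cite{ST,CFHSW,ABVT}. Second, a reduction cannot choose the shape of the obstruction. It may be handed paths of wildly different lengths, attached to one another in an irregular way.

\subsection{Our results}
The following terminology is taken from~\cite{CFHSW}.

\begin{definition}\label{def:lwl}
A hereditary class of unbounded treewidth is \emph{layered-wheel-like} if, for some $r$, none of its members contains $K_r$ as a subgraph, the $r\times r$ wall as an induced minor, or $K_{r,r}$ as an induced minor.
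\end{definition}

We classify all other hereditary classes. Throughout the introduction, classes are assumed to be recursively enumerable.

\begin{theorem}[Intuitive version]\label{thm:intro}
Let $C$ be a hereditary class that is not layered-wheel-like. Deciding whether a pattern $H\in C$ embeds into a graph $G$ is FPT if $C$ has bounded treewidth and $\W$-hard otherwise. The same holds for locally injective homomorphisms.
\end{theorem}

In the hard case we prove more: it is $\W$-hard to distinguish hosts that contain a copy of $H$ from hosts that do not even admit a locally injective homomorphism from $H$. This covers all intermediate restrictions at once, including injectivity on $r$-neighborhoods~\cite{Roth}. It also shows that the corresponding numbers are hard to approximate within any factor. All reductions are deterministic and many-one, and none of them relies on the exponential time hypothesis.

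Layered-wheel-like classes have subpolynomial treewidth and bounded expansion. This gives criteria that do not mention them.

\begin{corollary}\label{cor:poly}
Let $C$ be hereditary. Both problems are $\W$-hard if, for some $\delta>0$ and infinitely many $k$, the class $C$ contains a $k$-vertex graph of treewidth at least $k^{\delta}$. They are also $\W$-hard if $C$ does not have bounded expansion.
\end{corollary}

For several families of classes the exception does not arise at all.

\begin{corollary}\label{cor:families}
Let $C$ be a hereditary class that satisfies one of the following.
\begin{enumerate}
\item[(1)] $C$ has bounded degree or excludes some minor.
\item[(2)] $C$ is defined by finitely many forbidden induced subgraphs.
\item[(3)] For some $c$, no member of $C$ contains $c$ disjoint cycles with no edges between them.
\end{enumerate}
Then both problems are FPT if $C$ has bounded treewidth and $\W$-hard otherwise.
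\end{corollary}

The classes in~(3) contain no large induced wall. Some of them have only logarithmic treewidth~\cite{Bonamy}, and their hardness comes from constellations. In Section~\ref{sec:structures} we extend Theorem~\ref{thm:intro} to relational structures of arity at most two.

Our results do not settle Grohe's conjecture for all classes. We prove no hardness for layered-wheel-like classes, and we give no classification of classes that are not hereditary.

\subsection{Techniques}
As in~\cite{Grohe,CGL}, the host is a \emph{lift} of the pattern: it consists of many copies of each pattern vertex, and it is hard to choose one copy of each in a consistent way. The danger is that $H$ embeds in some other way. The host has vertices of large degree. A long path of $H$ can turn around at such a vertex and wander through the host, and it then no longer enforces a constraint.

We control where this can happen. We decompose the relevant part of $H$ into paths, called \emph{threads}, and place the turning points so that every thread is mapped along a thread that is at most as long as itself. We then weight each thread by a generating function for the walks that start with it. Under any locally injective homomorphism, weights can only increase. An extremal argument forces equality, and equality spreads along the pattern. This is done in Section~\ref{sec:threads}.

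By a theorem of Chudnovsky, Hajebi and Spirkl~\cite{CHS}, only two cases remain besides cliques and bicliques. In a constellation (Section~\ref{sec:const}), a heaviest vertex fixes one path, this path fixes all vertices of large degree, and two of those fix the remaining paths. In a wall (Section~\ref{sec:walls}), we choose the turning points so that no thread can end at one of them by accident.

Giving some pattern vertices a single copy in the host is an idea from~\cite{CM,CGL}. Comparing non-backtracking walks is a familiar tool for locally constrained homomorphisms, see~\cite{FK}. The last step of the argument for walls is a case of Ne\v{s}et\v{r}il's theorem~\cite{Nes} that locally injective endomorphisms of connected graphs are automorphisms.

\section{Preliminaries}
All graphs are finite and simple. The \emph{length} of a path is its number of edges. A walk $g_0g_1\dots g_j$ is \emph{non-backtracking} if $g_{i-1}\neq g_{i+1}$ for all $0<i<j$.

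\subsection{Induced minors and constellations}
A graph $F$ is an \emph{induced minor} of $G$ if there are disjoint connected \emph{branch sets} $X_v\subseteq V(G)$, for $v\in V(F)$, such that $G$ has an edge between $X_u$ and $X_v$ exactly when $uv\in E(F)$. Every planar graph is an induced minor of all sufficiently large grids and walls. Indeed, it is a minor of some grid, hence an induced minor of the subdivision of that grid, and this subdivision is an induced minor of a larger grid or wall.

\begin{definition}[\cite{CHS}]
An \emph{$(s,t)$-constellation} is a graph $H$ with an independent set $S$ of $s$ \emph{apexes} such that $H-S$ has $t$ components, each of them a path, and every apex has a neighbor on every path. It is \emph{$d$-ample} if, for all distinct apexes $x,x'$ and each path $P$, the distance of $x$ and $x'$ in $H[V(P)\cup\{x,x'\}]$ is at least $d+2$.
\end{definition}

\begin{theorem}[\cite{CHS}, in the form of Lemma~2.11 in \cite{Hajebi}]\label{thm:chs}
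For all $d,h,r,s,t$ there is a number $c$ such that every graph with $K_{c,c}$ as an induced minor contains
\begin{enumerate}
\item[(a)] $K_{r,r}$ as an induced subgraph, or
\item[(b)] every planar graph on $h$ vertices as an induced minor, or
\item[(c)] a $d$-ample $(s,t)$-constellation as an induced subgraph.
\end{enumerate}
\end{theorem}

\subsection{Restricted homomorphisms and lifts}
A homomorphism is an \emph{embedding} if it is injective, and it is \emph{locally injective} if it is injective on the neighborhood of every vertex. We write $\embs(H,G)$ and $\lihoms(H,G)$ for the sets of these maps. A locally injective homomorphism does not decrease degrees, and it maps paths to non-backtracking walks.

Following~\cite{Roth}, a \emph{graphical restriction} $\tau$ computably assigns to each graph $H$ a graph $\tau(H)$ on the same vertices. The set $\homs_\tau(H,G)$ consists of the homomorphisms under which vertices adjacent in $\tau(H)$ have distinct images. We call $\tau$ \emph{separating} if any two distinct vertices with a common neighbor in $H$ are adjacent in $\tau(H)$. In this case
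\begin{equation}\label{eq:sandwich}
\embs(H,G)\subseteq\homs_\tau(H,G)\subseteq\lihoms(H,G)\,.
\end{equation}
Both extremes arise from separating restrictions.

A \emph{lift} of $H$ is a graph $G$ together with a homomorphism $\pi\colon G\to H$. A vertex $y$ of $G$ \emph{lies over} $\pi(y)$. The lift is \emph{regular over} $v$ if, for every $y$ over $v$, the map $\pi$ is a bijection from the neighbors of $y$ to the neighbors of $v$. A \emph{section} is a homomorphism $\sigma\colon H\to G$ with $\pi\circ\sigma=\mathrm{id}$. Every section is an embedding.

\subsection{Parameterized problems}
In the problem $\homs_\tau(C)$ we are given $H\in C$ and a graph $G$, and we have to decide whether $\homs_\tau(H,G)$ is non-empty. The parameter is $|V(H)|$.

\begin{definition}
A \emph{rigid reduction} to a class $C$ is an FPT many-one reduction from a $\W$-hard problem that outputs a graph $H\in C$ and a lift $(G,\pi)$ of $H$. On yes-instances the lift must have a section, and on no-instances $\lihoms(H,G)$ must be empty.
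\end{definition}

By~\eqref{eq:sandwich}, a rigid reduction shows that $\homs_\tau(C)$ is $\W$-hard for every separating $\tau$. We reduce from $k$-Clique and from the following two problems.

\begin{theorem}[\cite{Grohe}; see Lemma~3.1 in \cite{CGL}]\label{thm:sections}
Let $\mathcal B$ be a recursively enumerable class of unbounded treewidth. Deciding whether a given lift of a given graph $B\in\mathcal B$ has a section is $\W$-hard, parameterized by $|V(B)|$.
\end{theorem}

\begin{theorem}[\cite{Lin}]\label{thm:lin}
Deciding whether a graph contains $K_{r,r}$ as a subgraph is $\W$-hard, parameterized by $r$.
\end{theorem}

We also use \emph{perfect hash families}~\cite{AYZ}: given a set $V$ and a number $k$, one can compute in FPT time a family of maps $V\to\{1,\dots,k\}$ such that every set of at most $k$ elements is mapped injectively by one of them.

\section{Threads and connectors}\label{sec:threads}
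This section contains the two lemmas that both reductions share. The first describes how a walk can turn around in our hosts.

\begin{definition}
A \emph{connector} in $H$ is a path $R$ of length at least two all of whose vertices have degree two in $H$. Its two ends are its \emph{ports}. A lift \emph{branches along} $R$ if it is regular over the inner vertices of $R$ and every vertex over a port has exactly one neighbor that does not lie over $R$.
\end{definition}

\begin{lemma}\label{lem:connector}
Let $u_0u_1\dots u_L$ be a path in $H$ whose inner vertices have degree two, and let $1\leq x<L/3$. Consider a lift that branches along the connector $R=u_x\dots u_{L-x}$ and is regular over all other inner vertices of the path. Let $g_0g_1\dots g_j$ be a non-backtracking walk in the lift with $1\leq j\leq L$, $\pi(g_0)=u_0$ and $\pi(g_1)=u_1$. Then either $\pi(g_i)=u_i$ for all $i\leq j$, or $g_j$ lies over an inner vertex of $R$.
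\end{lemma}
\begin{proof}
The projection of the walk cannot turn around at a vertex over which the lift is regular. It cannot turn around at step $x$ either, because $g_{x-1}$ is the only neighbor of $g_x$ that does not lie over $R$. Hence $\pi(g_i)=u_i$ for all $i\leq\min(j,L-x)$. If the projection does not turn around at step $L-x$, it follows the path to the end of the walk. Otherwise it runs backwards through $R$. It would reach the port $u_x$ only at step $2L-3x$, and this is larger than $L$.
\end{proof}

The second lemma turns inequalities between lengths into equalities.

\begin{definition}
A \emph{thread system} is a finite set $\mathcal T$ in which every $T\in\mathcal T$ has an integer length $\ell(T)\geq1$ and a set $N(T)\subseteq\mathcal T$ of at most two \emph{successors}. The \emph{weight} of $T$ is
\[ w(T):=\sum 10^{-(\ell(T_1)+\dots+\ell(T_j))}\,, \]
where the sum is over all finite sequences $T_1,\dots,T_j$ with $T_1=T$ and $T_{i+1}\in N(T_i)$.
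\end{definition}

There are at most $2^{j-1}$ such sequences with $j$ terms, so $w(T)\leq\sum_{j\geq1}2^{j-1}10^{-j}=1/8$. Splitting off the first term of each sequence gives
\begin{equation}\label{eq:rec}
w(T)=10^{-\ell(T)}\Bigl(1+\sum_{T'\in N(T)}w(T')\Bigr)\,,
\end{equation}
and therefore
\begin{equation}\label{eq:bounds}
10^{-\ell(T)}\leq w(T)\leq\tfrac54\cdot10^{-\ell(T)}\,.
\end{equation}

\begin{definition}
Let $\mathcal A\subseteq\mathcal T$. A map $\theta\colon\mathcal A\to\mathcal T$ is a \emph{comparison map} if the following hold for all $T\in\mathcal A$.
\begin{enumerate}
\item[(C1)] $\ell(T)\geq\ell(\theta T)$.
\item[(C2)] If $\ell(T)=\ell(\theta T)$, then $N(T)\subseteq\mathcal A$ and $\theta$ maps $N(T)$ injectively into $N(\theta T)$.
\end{enumerate}
We call $T\in\mathcal A$ \emph{exact} if $w(T)=w(\theta T)$.
\end{definition}

\begin{lemma}\label{lem:compare}
Let $\theta$ be a comparison map. Then $w(T)\leq w(\theta T)$ for all $T\in\mathcal A$. If $T$ is exact, then $\ell(T)=\ell(\theta T)$, the map $\theta$ is a bijection from $N(T)$ to $N(\theta T)$, and all successors of $T$ are exact.
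\end{lemma}
\begin{proof}
Put $D(T):=w(T)-w(\theta T)$. If $\ell(T)>\ell(\theta T)$, then $D(T)<0$ by~\eqref{eq:bounds}. If the lengths are equal, then~\eqref{eq:rec} and (C2) give
\begin{equation}\label{eq:diff}
D(T)=10^{-\ell(T)}\Bigl(\sum_{T'\in N(T)}D(T')-\sum_{U\in N(\theta T)\setminus\theta(N(T))}w(U)\Bigr)\,.
\end{equation}
Suppose that the maximum $D^*$ of $D$ is positive. Applying~\eqref{eq:diff} to a maximizer yields $D^*\leq 2D^*/10$, a contradiction. So $D\leq0$ everywhere. If $D(T)=0$, then the lengths are equal and~\eqref{eq:diff} applies. As weights are positive, its second sum is empty and every term of its first sum is zero.
\end{proof}

In both applications the threads are directed paths in $H$. We write $\omega(v)$ for the total weight of the threads that start at the vertex $v$.

\section{Constellations}\label{sec:const}
In a $4$-ample constellation, we call a path vertex with a neighbor in $S$ a \emph{contact}. Each contact has exactly one neighbor in $S$, its \emph{owner}. Two contacts on the same path with different owners are at distance at least four along that path. An apex may own any number of contacts on a path, and these may be interleaved arbitrarily with the contacts of other apexes. We only normalize the ends of the paths.

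\begin{definition}
A $4$-ample constellation is \emph{trimmed} if there are distinct apexes $a$ and $b$ such that every path can be written as $p_0p_1\dots p_qp_{q+1}$, where every apex has a neighbor among $p_1,\dots,p_q$, the only neighbor of $a$ among these is $p_1$, and the only neighbor of $b$ among these is $p_q$.
\end{definition}

If $p_0$ is a contact, then ampleness forces its owner to be $a$. Likewise, $p_{q+1}$ can only be owned by $b$.

\begin{lemma}\label{lem:trim}
Let $s\geq2$. Every $4$-ample $(s+2,\,t(s+2)^4)$-constellation has a trimmed $(s,t)$-constellation as an induced subgraph.
\end{lemma}
\begin{proof}
The two ends of a path have at most two owners in total. Hence there is a pair of apexes that contains these owners for at least $ts^2$ of the paths. Delete this pair and all other paths. Now no end of a path is a contact.

On each path, choose a minimal subpath $p_1\dots p_q$ that contains a neighbor of each of the $s$ apexes. By minimality, $p_1$ and $p_q$ are contacts whose owners have no other neighbor on the subpath. These owners are distinct since $s\geq2$. As $p_1$ and $p_q$ are not ends of the path, we can extend the subpath by one vertex on each side. Delete the rest of the path. Finally, keep $t$ paths for which the ordered pair of owners of $p_1$ and $p_q$ is the same.
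\end{proof}

\begin{theorem}\label{thm:const}
Let $k\geq4$ and let $H$ be a trimmed $\bigl(k+2,\binom k2\bigr)$-constellation. Given $H$ with its apexes and a graph $\Gamma$, one can construct in polynomial time a lift $(G,\pi)$ of $H$ with the following properties. If $\Gamma$ has a $k$-clique, then the lift has a section. If $\lihoms(H,G)\neq\emptyset$, then $\Gamma$ has a $k$-clique.
\end{theorem}
\begin{proof}
Let $S=\{a,b,s_1,\dots,s_k\}$, and name the paths $P_{ij}$ for $1\leq i<j\leq k$. Whenever two consecutive contacts on a path have different owners, we take the subpath strictly between them as a connector. It has length at least two by ampleness. Deleting the inner vertices of the connectors splits each path into \emph{blocks}. All contacts of a block have the same owner, which we call the owner of the block. The first block of each path is owned by $a$ and the last one by $b$. We call them \emph{end blocks}. The other blocks are \emph{inner blocks}, and their owners are among $s_1,\dots,s_k$.

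We construct $G$ as follows.
\begin{enumerate}
\item We add one vertex $\bar a$ over $a$, one vertex $\bar b$ over $b$, and vertices $(s_h,v)$ over $s_h$ for all $h$ and all $v\in V(\Gamma)$.
\item We add one copy of each end block and join its contacts to $\bar a$ or $\bar b$, according to its owner.
\item Let $\beta$ be an inner block of $P_{ij}$ with owner $s_h$. We add a copy $\beta[y,v]$ for every ordered pair $y=(y_i,y_j)$ of adjacent vertices of $\Gamma$ and every $v\in V(\Gamma)$, subject to $v=y_h$ if $h\in\{i,j\}$. We join the contacts of this copy to $(s_h,v)$.
\item Let $R$ be the connector between blocks $\beta$ and $\beta'$. We link a copy of $\beta$ to a copy of $\beta'$ by a new copy of $R$ whenever both carry the same $y$, or one of them is an end block. The ends of the new copy are the ports in the two block copies.
\end{enumerate}
The lift branches along every connector, and it is regular over every vertex that is neither an apex nor a port. If $v_1,\dots,v_k$ is a clique, we obtain a section by choosing the vertices $(s_h,v_h)$ and, on $P_{ij}$, the block copies $\beta[(v_i,v_j),v_h]$.

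Conversely, let $\varphi\in\lihoms(H,G)$ and put $\psi:=\pi\circ\varphi$.

\begin{claim}\label{clm:apex}
The map $\psi$ sends apexes to apexes. If $p$ is a contact with owner $s$, then $\psi(p)$ is a contact with owner $\psi(s)$, and $\psi$ maps the neighbors of $p$ on its path injectively to neighbors of $\psi(p)$ on its path.
\end{claim}
\begin{proof}
Every apex has at least $\binom k2\geq6$ neighbors of degree three. A vertex of $G$ that does not lie over an apex has at most three neighbors of degree at least three: either it has degree at most three, or it lies over a port and all but one of its neighbors have degree two. Hence $\psi(S)\subseteq S$. Since $\psi(p)$ is adjacent to the apex $\psi(s)$, it is a contact with that owner. The lift is regular over contacts, so $\psi$ is injective on the neighborhood of $p$.
\end{proof}

A \emph{thread} is the subpath between two consecutive contacts, taken in either direction. Its successor is the next thread in the same direction, if there is one.

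Let $T$ be a thread that starts at $p$. By Claim~\ref{clm:apex}, $\psi$ maps its first edge to a path edge at $\psi(p)$. This edge is the first edge of a thread starting at $\psi(p)$. Otherwise it would lead to a vertex of degree one, whose only copy in $G$ also has degree one, whereas all vertices of $T$ have degree at least two in $H$. We call this thread $\theta T$.

\begin{claim}\label{clm:constcomp}
The map $\theta$ is a comparison map. If $\ell(T)=\ell(\theta T)$, then $\psi$ maps $T$ isomorphically onto $\theta T$.
\end{claim}
\begin{proof}
Suppose that $\ell(T)\leq\ell(\theta T)$. The walk $\varphi(T)$ is non-backtracking and ends over a contact. If $\theta T$ contains no connector, then the lift is regular over all of its vertices, so $\psi(T)$ follows $\theta T$. If $\theta T$ contains a connector, the same follows from Lemma~\ref{lem:connector} with $x=1$ and $L=\ell(\theta T)\geq4$. No inner vertex of $\theta T$ is a contact, so $\psi$ maps $T$ onto $\theta T$. This proves (C1) and the second statement. For (C2), apply Claim~\ref{clm:apex} to the last vertex of $T$.
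\end{proof}

The map $\theta$ sends the threads starting at a contact $p$ injectively to threads starting at $\psi(p)$. So Lemma~\ref{lem:compare} gives
\begin{equation}\label{eq:omega}
\omega(p)\leq\omega(\psi(p))\qquad\text{for every contact }p\,.
\end{equation}
We call $p$ \emph{tight} if equality holds. In that case the threads at $p$ are exact and correspond bijectively to the threads at $\psi(p)$. Let the \emph{span} of a path be its subpath from the first to the last contact. Applying Lemma~\ref{lem:compare} and Claim~\ref{clm:constcomp} repeatedly in both directions shows the following.
\begin{enumerate}
\item[$(\ast)$] If $p$ is tight, then $\psi$ maps the span containing $p$ isomorphically onto the span containing $\psi(p)$, and it maps the contacts of the former onto the contacts of the latter.
\end{enumerate}

\begin{claim}\label{clm:perm}
The map $\psi$ permutes $S$, and it permutes $\{a,b\}$.
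\end{claim}
\begin{proof}
A contact $p$ that maximizes $\omega$ is tight by~\eqref{eq:omega}. Every apex owns a contact in the span containing $\psi(p)$. By $(\ast)$ this contact is the image of a contact, so by Claim~\ref{clm:apex} its owner is the image of an apex. Hence $\psi(S)=S$. Moreover, the two ends of any span are owned by $a$ and $b$, and the isomorphism in $(\ast)$ maps ends to ends.
\end{proof}

Let $I$ consist of the vertices $p_1$ and $p_q$ of all paths. These are exactly the neighbors of $a$ and $b$ that have degree three.

\begin{claim}\label{clm:tight}
The map $\psi$ permutes $I$, and every vertex of $I$ is tight.
\end{claim}
\begin{proof}
Let $p\in I$. By Claims~\ref{clm:apex} and~\ref{clm:perm}, $\psi(p)$ is a contact of degree three that is owned by $a$ or $b$. So $\psi(I)\subseteq I$. Two vertices of $I$ with the same owner have distinct images under $\varphi$. Each vertex of $I$ has only one copy in $G$, so they also have distinct images under $\psi$. Two vertices of $I$ with different owners have images with different owners. Thus $\psi$ permutes $I$. Consequently $\sum_{p\in I}\omega(p)=\sum_{p\in I}\omega(\psi(p))$, and~\eqref{eq:omega} is an equality for every $p\in I$.
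\end{proof}

By Claim~\ref{clm:perm}, for each $h$ the set $\varphi(S)$ contains exactly one vertex $(s_h,v_h)$ over $s_h$. Fix $i<j$. By Claim~\ref{clm:tight} there is a tight contact $p$ with $\psi(p)$ on $P_{ij}$. By $(\ast)$, $\varphi$ maps the span containing $p$ to a path $Q$ that projects isomorphically onto the span of $P_{ij}$. The path $Q$ runs through one copy of each inner block of $P_{ij}$. Consecutive copies are linked by a copy of a connector, so they all carry the same pair $y$.

Every vertex of $Q$ over a contact is the image of a contact. Its unique neighbor over $S$ therefore belongs to $\varphi(S)$. Hence, for a block $\beta$ with owner $s_h$, the copy used by $Q$ is $\beta[y,v_h]$. Both $s_i$ and $s_j$ own a block of $P_{ij}$, so $y=(v_i,v_j)$. In particular, $v_i$ and $v_j$ are adjacent in $\Gamma$. This holds for all $i<j$, so $v_1,\dots,v_k$ is a clique.
\end{proof}

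\section{Walls}\label{sec:walls}
We now turn to classes that have all planar graphs as induced minors.

\begin{definition}
Let $B$ be a connected cubic graph. A \emph{$\lambda$-stretching} of $B$ is obtained by replacing every vertex of $B$ by a \emph{node}, which is a single vertex or a triangle, and every edge by a \emph{link}, which is a path of length at least $\lambda$ between the corresponding nodes. The three links at a triangle end in its three different vertices. The vertices of the nodes are the \emph{branch vertices}.
\end{definition}

The next lemma is a variant of Lemma~3.6 in~\cite{AAKST}.

\begin{lemma}\label{lem:stretch}
Let $\lambda\geq3$, and let $B'$ be obtained from $B$ by subdividing every edge $\lambda+2$ times. Every graph with $B'$ as an induced minor has a $\lambda$-stretching of $B$ as an induced subgraph.
\end{lemma}
\begin{proof}
Let $(X_v)$ be the branch sets. For an edge $e=uv$ of $B$, consider the union of the branch sets of the vertices that subdivide $e$. In this union, take a shortest path $Q_e$ from a vertex with a neighbor in $X_u$ to a vertex with a neighbor in $X_v$. It is induced and has at least $\lambda+2$ vertices. Only its first vertex has a neighbor in $X_u$, and only its last vertex has a neighbor in $X_v$. There are no edges between different paths $Q_e$, and none between $Q_e$ and $X_z$ for $z\in V(B)\setminus\{u,v\}$.

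Fix $u\in V(B)$. Add to $X_u$ the two nearest vertices of each of the three incident paths. The result induces a connected graph $Z_u$ in which the outermost added vertices $c_1,c_2,c_3$ have degree one. Let $P$ be a shortest path in $Z_u$ from $c_1$ to $c_2$. Let $P'$ be a shortest path from $c_3$ to a vertex $z$ that has a neighbor on $P$. Then $P'$ is disjoint from $P$, only $z$ has neighbors on $P$, and these are inner vertices of $P$.

If $z$ has one neighbor on $P$, then $P\cup P'$ induces a subdivided claw. If its neighbors on $P$ are two adjacent vertices, then $P\cup P'$ induces a triangle with three pendant paths. Otherwise we delete the part of $P$ strictly between the first and the last neighbor of $z$, and we obtain a subdivided claw with center $z$. In each case the three legs end in $c_1,c_2,c_3$. These graphs, together with the remaining parts of the paths $Q_e$, induce a $\lambda$-stretching.
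\end{proof}

\begin{theorem}\label{thm:wall}
Let $B$ be a connected cubic graph with $m$ edges and let $H$ be a $20m$-stretching of $B$. Given $H$ with its nodes and links, and a lift $(\Gamma,\chi)$ of $B$, one can construct in polynomial time a lift $(G,\pi)$ of $H$ with the following properties. If $(\Gamma,\chi)$ has a section, then so does $(G,\pi)$. If $\lihoms(H,G)\neq\emptyset$, then $(\Gamma,\chi)$ has a section.
\end{theorem}
\begin{proof}
Let $L_e\geq20m$ be the length of the link $e$, and let $L^*$ be the smallest of these lengths. We choose integer \emph{offsets} $x_e$ such that the following hold for all distinct links $e$ and $f$.
\begin{enumerate}
\item[(O1)] $2\leq x_e\leq4m$.
\item[(O2)] $L_e-x_e$ is not the length of a link.
\item[(O3)] $L_e-2x_e\neq L^*$ and $L_e-x_e+x_f\neq L^*$.
\end{enumerate}
This can be done greedily. Each offset has $4m-1$ candidates, and at most $m+1+2(m-1)=3m-1$ of them are forbidden by (O2), (O3) and the earlier choices. Note that $x_e\leq L_e/5$.

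The connector of $e$ is obtained from the link by removing $x_e$ edges at each end. Deleting the inner vertices of all connectors leaves one connected \emph{piece} for each vertex of $B$. The graph $G$ contains a copy of the piece of $\chi(g)$ for every vertex $g$ of $\Gamma$. For every edge $gg'$ of $\Gamma$, we link the copies for $g$ and $g'$ by a new copy of the connector of $\chi(g)\chi(g')$. A section of $G$ picks one copy of each piece and of each connector, so sections of $G$ correspond to sections of $\Gamma$. It remains to show that $G$ has a section whenever $\lihoms(H,G)\neq\emptyset$.

Let $\varphi\in\lihoms(H,G)$ and put $\psi:=\pi\circ\varphi$. The lift branches along all connectors, and it is regular over every vertex that is not a port. We call a vertex of $G$ \emph{heavy} if it lies over a branch vertex or a port. All other vertices of $G$ have degree two, so $\varphi$ maps branch vertices to heavy vertices.

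The \emph{threads} are the links and the edges of the triangles, each taken in both directions. The successors of a thread are the two threads, other than its reverse, that start at its last vertex. Let $\mathcal A$ be the set of threads whose first vertex is mapped by $\psi$ to a branch vertex. For $T\in\mathcal A$, let $\theta T$ be the thread whose first edge is the image under $\psi$ of the first edge of $T$.

\begin{claim}\label{clm:wallcomp}
The map $\theta$ is a comparison map. If $\ell(T)=\ell(\theta T)$, then $\psi$ maps $T$ isomorphically onto $\theta T$.
\end{claim}
\begin{proof}
Suppose that $\ell(T)\leq\ell(\theta T)$. We show that $\psi$ maps $T$ onto $\theta T$. This is clear if $\theta T$ is a single edge. Otherwise $\theta T$ is a link $e$. The walk $\varphi(T)$ ends at a heavy vertex. By Lemma~\ref{lem:connector}, $\psi(T)$ therefore follows $\theta T$, and $\ell(T)\in\{x_e,\,L_e-x_e,\,L_e\}$. Since $\ell(T)$ is either $1$ or the length of a link, (O1) and (O2) exclude the first two values. This proves (C1) and the second statement. For (C2), the last vertex of $T$ is now mapped to a branch vertex. The lift is regular there, so $\psi$ is injective on the neighborhood of that last vertex.
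\end{proof}

\begin{claim}\label{clm:anchor}
Every thread of minimum length belongs to $\mathcal A$.
\end{claim}
\begin{proof}
Let $T$ be such a thread, and suppose that the walk $\varphi(T)$ starts over a port of the link $e$. The walk ends at a heavy vertex. No port is adjacent to a branch vertex or to another port, so $\ell(T)\neq1$. Hence $H$ has no triangle nodes and $\ell(T)=L^*$.

Suppose first that the walk leaves the connector. After $x_e$ steps it lies over a branch vertex, and it continues into a link $f\neq e$. The remaining number of steps is $L^*-x_e$, which is positive and less than $L_f$. By Lemma~\ref{lem:connector} it equals $x_f$ or $L_f-x_f$. The first is impossible because $x_e+x_f\leq8m<L^*$, and the second contradicts (O3).

Suppose next that the walk enters the connector. Its next heavy vertex comes at step $L_e-2x_e$, over the other port. By (O3) it does not end there. If it turns around, its next heavy vertex comes at step $2(L_e-2x_e)\geq\frac65L_e>L^*$, which is too late. So it goes on, and its next heavy vertex comes at step $L_e-x_e$, over a branch vertex. By (O2) it does not end there, so it enters a link $f\neq e$. The remaining number of steps is $L^*-L_e+x_e\leq x_e<L_f-x_f$. By Lemma~\ref{lem:connector} it equals $x_f$, which contradicts (O3).
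\end{proof}

Let $v$ be a branch vertex that maximizes $\omega$, and let $\ell^*$ be the minimum length of a thread. By~\eqref{eq:bounds}, a vertex at which a thread of length $\ell^*$ starts has $\omega\geq10^{-\ell^*}$, while every other branch vertex has $\omega\leq\frac38\cdot10^{-\ell^*}$. So a shortest thread starts at $v$, and $\psi(v)$ is a branch vertex by Claim~\ref{clm:anchor}. The map $\theta$ sends the three threads at $v$ bijectively to the three threads at $\psi(v)$. Since $\omega(v)\geq\omega(\psi(v))$, Lemma~\ref{lem:compare} shows that all three are exact.

By the same lemma, every thread that can be reached from these by passing to successors is exact. As $H$ is connected, this covers every link and every triangle edge in at least one direction: follow a shortest path from $v$ to its nearer end. By Claim~\ref{clm:wallcomp}, $\psi$ maps every thread isomorphically onto a thread. Hence, for every vertex $u$, it maps the neighborhood of $u$ bijectively onto the neighborhood of $\psi(u)$. The image of $\psi$ is thus closed under taking neighbors, so $\psi$ is surjective. A surjective endomorphism of a finite graph is an automorphism, and $\varphi\circ\psi^{-1}$ is a section.
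\end{proof}

\section{The classification}
We can now prove the main theorem.

\begin{theorem}[Theorem~\ref{thm:intro}, restated]\label{thm:main}
Let $C$ be a recursively enumerable hereditary class and let $\tau$ be a separating graphical restriction. If $C$ has bounded treewidth, then $\homs_\tau(C)$ is FPT. If $C$ has unbounded treewidth and is not layered-wheel-like, then there is a rigid reduction to $C$, and hence $\homs_\tau(C)$ is $\W$-hard.
\end{theorem}
\begin{proof}
The algorithm is the usual colour coding~\cite{AYZ}. Let $k=|V(H)|$. We try every map $f\colon V(G)\to\{1,\dots,k\}$ of a perfect hash family and every proper $k$-colouring $c$ of $\tau(H)$. For each choice we test, by dynamic programming over a tree decomposition of $H$, whether some homomorphism $\varphi$ satisfies $f\circ\varphi=c$. Any such $\varphi$ lies in $\homs_\tau(H,G)$. Conversely, a given $\varphi\in\homs_\tau(H,G)$ passes the test when $f$ is injective on its image and $c=f\circ\varphi$.

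Now let $C$ have unbounded treewidth and not be layered-wheel-like. Then $C$ has arbitrarily large cliques, or arbitrarily large walls as induced minors, or arbitrarily large bicliques as induced minors. In the last case we apply Theorem~\ref{thm:chs} with $d=4$ and $h=r=s=t$. One of its outcomes occurs for infinitely many values of $t$. As $C$ is hereditary, one of the following four cases holds.

\medskip\noindent
\emph{Case 1: $C$ contains all complete graphs.} Given $\Gamma$ and $k$, let $G$ have the vertices $(v,i)$ with $v\in V(\Gamma)$ and $1\leq i\leq k$. Join $(v,i)$ and $(v',i')$ if $vv'\in E(\Gamma)$ and $i\neq i'$. This is a lift of $K_k$. A $k$-clique of $\Gamma$ gives a section, and every homomorphism $K_k\to G$ gives a $k$-clique of $\Gamma$.

\medskip\noindent
\emph{Case 2: $C$ contains all graphs $K_{r,r}$.} We reduce from the problem of Theorem~\ref{thm:lin}. Given $\Gamma$ and $r$, compose the members of a perfect hash family for $2r$ colours with all bijections onto $V(K_{r,r})$. For each resulting map, take a copy of $\Gamma$ and keep only the edges that are mapped to edges. The disjoint union $G$ of these graphs is a lift of $K_{r,r}$, and it has a section if $\Gamma$ contains $K_{r,r}$. Any two vertices of $K_{r,r}$ are adjacent or have a common neighbor. So a locally injective homomorphism $K_{r,r}\to G$ is an embedding. Its image is connected and therefore yields a copy of $K_{r,r}$ in $\Gamma$.

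\medskip\noindent
\emph{Case 3: $C$ contains $4$-ample $(s,t)$-constellations for all $s$ and $t$.} We reduce from $k$-Clique with $k\geq4$. We enumerate $C$ until a trimmed $\bigl(k+2,\binom k2\bigr)$-constellation appears. By Lemma~\ref{lem:trim} this happens, after a time that depends only on $k$. Then we apply Theorem~\ref{thm:const}.

\medskip\noindent
\emph{Case 4: Every planar graph is an induced minor of a member of $C$.} The connected cubic planar graphs have unbounded treewidth, so Theorem~\ref{thm:sections} applies to them. Given a lift of such a graph $B$, we enumerate $C$ until a $20|E(B)|$-stretching of $B$ appears. By Lemma~\ref{lem:stretch} this happens, after a time that depends only on $B$. Then we apply Theorem~\ref{thm:wall}.
\end{proof}

The two corollaries follow from known structural results.

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Under either hypothesis $C$ has unbounded treewidth, so it suffices to show that $C$ is not layered-wheel-like. Chudnovsky, Codsi, Fischer and Lokshtanov~\cite{CCFL} proved that for every $r$ there are $c$ and $\varepsilon>0$ such that every $k$-vertex graph excluding the three structures of Definition~\ref{def:lwl} has treewidth at most $2^{c\log^{1-\varepsilon}k}$. This is $k^{o(1)}$, which gives the first statement. Dvo\v{r}\'ak~\cite{Dvorak} proved that a hereditary class has bounded expansion if it excludes a clique, a biclique and all subdivisions of some fixed graph. A layered-wheel-like class excludes a clique, a biclique and all subdivisions of some wall, which gives the second statement.
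\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:families}]
Suppose that $C$ has unbounded treewidth. We again show that it is not layered-wheel-like.
\begin{enumerate}
\item[(1)] Graphs of large treewidth have large grids as induced minors if their degree is bounded~\cite{Korhonen} or if they exclude a fixed minor~\cite{FGT}.
\item[(2)] A \emph{tripod} is a forest whose components have at most three leaves each. Lozin and Razgon~\cite{LR} proved that the treewidth is bounded if the finitely many forbidden graphs include a clique, a biclique, a tripod and the line graph of a tripod. So $C$ contains all cliques, or all bicliques, or no forbidden graph is a tripod, or none is the line graph of a tripod. In the last two cases $C$ contains all sufficiently subdivided walls or their line graphs. Both have large walls as induced minors.
\item[(3)] By~\cite{ACHS}, such graphs of large treewidth contain a large clique, a large biclique or a large full occultation as an induced subgraph. Large occultations have large bicliques as induced minors, see~\cite{CHS}.\qedhere
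\end{enumerate}
\end{proof}

\section{Extension to relational structures}\label{sec:structures}
Consider finite structures over a fixed signature of unary and binary relation symbols. Directed graphs with coloured vertices and edges are an example. The \emph{Gaifman graph} of a structure joins two distinct elements if they occur together in a tuple. An embedding is an injective homomorphism. Since our reductions produce sections, they carry over to this setting.

\begin{theorem}
Let $\mathcal C$ be a recursively enumerable class of such structures that is closed under induced substructures. Suppose that its class $C$ of Gaifman graphs is not layered-wheel-like. Then the embedding problem for patterns from $\mathcal C$ is FPT if $C$ has bounded treewidth and $\W$-hard otherwise.
\end{theorem}
\begin{proof}
The algorithm is the same as before. For hardness, note that $C$ is hereditary and recursively enumerable. Let $H$ and $(G,\pi)$ be the output of the rigid reduction of Theorem~\ref{thm:main}. We find by enumeration a structure $\mathbf A\in\mathcal C$ with Gaifman graph $H$, and we define a structure $\mathbf G$ on $V(G)$. An element $y$ belongs to a unary relation if $\pi(y)$ does. A pair $(y,y')$ belongs to a binary relation if $(\pi(y),\pi(y'))$ does and, in addition, $y=y'$ or $yy'\in E(G)$. Every section is an embedding of $\mathbf A$ into $\mathbf G$. Conversely, every embedding of $\mathbf A$ into $\mathbf G$ is an embedding of $H$ into $G$.
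\end{proof}

\section{Conclusion and further work}
We have shown that treewidth governs the existence of embeddings, of locally injective homomorphisms, and of everything in between, for all recursively enumerable hereditary pattern classes that are not layered-wheel-like. The counting classifications remove unwanted homomorphisms by cancellation. Here they are excluded by the shape of the host.

The method needs connectors wherever the information carried by the host changes, except next to vertices that can be recognized by their degree, such as apexes. A layered wheel need not offer them, since every vertex of one layer may have neighbors in many later layers. We make no claim about these classes in either direction. For classes that are not hereditary, Theorems~\ref{thm:const} and~\ref{thm:wall} still apply whenever suitable constellations or stretchings are themselves members. It would be interesting to know whether the comparison of weights can be adapted to arbitrary patterns of bounded degree.

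\end{document}
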